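\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kap}{\varkappa^+}
\newcommand{\kam}{\varkappa^-}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Pattern formation far from onset\\ in the doubly-nonlocal Fisher-KPP equation}
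\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that linear instability of the positive constant state of the doubly-nonlocal Fisher-KPP equation produces periodic patterns at any distance from the instability threshold. The kernels are arbitrary probability densities. The patterns are stationary for even kernels and are periodic traveling waves in general. If the support of the competition kernel contains the origin, every unstable wave number with at most one neutral harmonic carries a pattern. A counterexample shows that the condition on the support cannot simply be dropped. Without it, we prove that either the prescribed wave number carries a pattern, or there are patterns of every height at larger wave numbers. We also construct square and hexagonal patterns, extend a theorem of Hamel and Ryzhik for local diffusion, and characterize the competition kernels which can generate patterns.
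\end{abstract}

\section{Introduction}

This paper concerns spatially periodic solutions of the doubly-nonlocal Fisher--KPP equation
\begin{equation}\label{eq:evol}
\partial_t u=\kap a^+\ast u-mu-\kam u\,(a^-\ast u),\qquad x\in\R,
\end{equation}
where $\kap,\kam,m>0$ and $a^\pm$ are probability densities. A solution of the form $u(x-ct)$ satisfies
\begin{equation}\label{eq:basic}
cu'+\kap a^+\ast u-mu-\kam u\,(a^-\ast u)=0 .
\end{equation}
A \emph{pattern} is a non-constant, positive, continuous, periodic solution of \eqref{eq:basic} for some $c\in\R$, of class $C^1$ if $c\ne0$. It is \emph{stationary} if $c=0$, and it is a \emph{$k$-pattern} if $2\pi/k$ is one of its periods. For $\kap>m$ there is one positive constant solution $\theta$, and a perturbation $\e^{\ii kx}$ of it grows at the rate $\alpha(k)$, where
\begin{equation}\label{eq:alpha}
\theta=\frac{\kap-m}{\kam},\qquad \alpha(k)=\kap\widehat{a^+}(k)-(\kap-m)\widehat{a^-}(k)-\kap .
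\end{equation}
We call $k$ \emph{unstable} if $\Re\alpha(k)>0$ and \emph{neutral} if $\Re\alpha(k)=0$.

Equation \eqref{eq:evol} is the mean-field description of the Bolker--Pacala model \cite{BP}, with dispersal kernel $a^+$ and competition kernel $a^-$. Its fronts and long-time behavior are treated in \cite{FKT} and, in heterogeneous media, in \cite{GGS}. More is known when dispersal is modeled by the Laplacian. In that setting Britton \cite{Bri} observed the instability of the constant state, and Faye and Holzer \cite{FH} described the periodic solutions near the threshold. The top-hat kernel is studied by bifurcation analysis and matched asymptotics in \cite{NBLM}, and fronts for asymmetric kernels in \cite{HKNT}. The closest global result is due to Hamel and Ryzhik \cite[Theorem~1.1]{HR}. They obtain periodic steady states by degree theory, for even kernels which are bounded below near the origin and whose Fourier transform is negative at \emph{exactly one} harmonic of the chosen period.

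For \eqref{eq:evol} itself, periodic solutions were constructed by Kuehn and Tkachov \cite[Theorem~3.1]{KT}. They take even kernels with finite second moments and power decay. They assume that $\alpha$ has a non-degenerate local maximum equal to zero at some $k_c$, that no higher harmonic of $k_c$ is neutral, and that a cubic coefficient $\omega$ is positive. When $\kap$ is increased by a small $\eps$, they obtain stationary $k$-patterns of amplitude $O(\sqrt\eps)$ for $|k-k_c|=O(\sqrt\eps)$. We know of no existence result for \eqref{eq:evol} away from this regime.

The statement one would like to have is that \emph{every unstable $k$ carries a $k$-pattern}. After fixing the assumptions in Section~\ref{sec:assumptions}, we prove it in Section~\ref{sec:existence} whenever $0\in\supp a^-$ and at most one harmonic $jk$ is neutral. No smallness, symmetry, moment, decay or non-degeneracy condition is imposed, and any number of harmonics may be unstable. The restriction on neutral harmonics excludes no $k$ if there is a single unstable band and no neutral point outside its closure. It excludes at most finitely many $k$ if the kernels have an exponential moment. Without a condition on $a^-$ the statement is false, even on a whole interval of wave numbers (Section~\ref{sec:nonexistence}). Nevertheless, for arbitrary kernels, instability still implies the existence of uncountably many patterns, provided only that $\Re\alpha$ does not vanish on an interval.

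Section~\ref{sec:plane} treats squares and hexagons in the plane, and Section~\ref{sec:examples} contains examples. In Section~\ref{sec:local} we remove the sign and symmetry conditions from the theorem of Hamel and Ryzhik. Section~\ref{sec:nonexistence} also shows that a kernel $a^-$ generates patterns for some $a^+$ and $m$ if and only if $\Re\widehat{a^-}$ takes a negative value.

The idea of comparing the index of the constant state with a global degree comes from \cite{HR}. Here the equation has no smoothing term, solutions need not obey a priori bounds, and there may be many unstable modes. We pass to the highest unstable harmonic and deform the kernels rather than the coefficients. For non-even kernels we let the speed run through the circle $\R\cup\{\infty\}$ and replace the degree by the invariant that Alexander and Yorke \cite{AY} used for Hopf bifurcation. A neutral harmonic is handled by linearizing transversally to a fixed-point subspace, a standard device of equivariant degree theory \cite{IV}.

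We do not settle the case of wave numbers with two or more neutral harmonics. We do not claim that $2\pi/k$ is the minimal period, except as in Proposition~\ref{prop:liouville}. The method gives neither amplitude expansions nor stability, so the local information in \cite{KT} complements our results.

\section{Assumptions}\label{sec:assumptions}

We write $\widehat a(k)=\int_\R a(x)\e^{-\ii kx}\,\dd x$ and $\N=\{1,2,\dots\}$. By $\supp a$ we mean the support of the measure $a(x)\,\dd x$. Unless stated otherwise, we assume throughout that
\begin{equation}\tag{A1}\label{A1}
\kap>m>0,\qquad \kam>0,\qquad 0\le a^\pm\in L^1(\R),\qquad \int_\R a^\pm(x)\,\dd x=1 .
\end{equation}
The function $\alpha$ is continuous, $\alpha(0)=m-\kap<0$, and $\alpha(k)\to-\kap$ as $k\to\infty$. Our assumption on the wave number $k>0$ is
\begin{equation}\tag{A2}\label{A2}
\Re\alpha(k)>0,\qquad\text{and}\qquad \Re\alpha(jk)=0\ \text{ for at most one } j\in\N .
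\end{equation}
Let $\mathcal E$ be the set of unstable $k>0$ which violate \eqref{A2}.

\begin{lem}\label{lem:E}
The set $\mathcal E$ is
\begin{enumerate}[label=(\alph*),nosep]
\item empty if $\{k>0:\Re\alpha(k)\ge0\}$ is an interval and $\Re\alpha>0$ in its interior;
\item finite if $\Re\alpha$ is real-analytic on $(0,\infty)$, in particular if $\int_\R\e^{r|x|}a^\pm(x)\,\dd x<\infty$ for some $r>0$;
\item nowhere dense if $\Re\alpha$ does not vanish identically on any interval;
\item Lebesgue-null for all but countably many $m\in(0,\kap)$, when $\kap$ and $a^\pm$ are fixed.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), only one neutral point lies to the right of an unstable $k$. In general, the set $Z$ of positive neutral points is a compact subset of $(0,\infty)$, and the unstable points are bounded away from $0$. Hence $\mathcal E$ is covered by finitely many of the sets $Z/j$, which gives (b) and (c). If $p$ is neutral for two values of $m$, then $\Re\widehat{a^-}(p)=0$ and $\Re\widehat{a^+}(p)=1$, which is impossible for $p>0$. So the sets $Z$ for different $m$ are disjoint, and only countably many of them have positive measure.
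\end{proof}

For part of our results we need to rule out periodic populations which feel no competition and are able to grow. With $(\cdot,\cdot)$ the $L^2$ inner product over one period, the condition reads
\begin{equation}\tag{A3}\label{A3}
\begin{gathered}
(a^-\ast v,v)=0\quad\Longrightarrow\quad \kap(a^+\ast v,v)<m\,(v,v)\\
\text{for all $\tfrac{2\pi}{k}$-periodic } v\in L^2_{\rm loc}(\R),\ v\ge0,\ v\not\equiv0 .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:supp}
If $\supp a^-$ meets $\frac{2\pi}{k}\Z$, then $(a^-\ast v,v)>0$ for all $v$ as in \eqref{A3}. In particular, if $0\in\supp a^-$, then \eqref{A3} holds for every $k$.
\end{lem}

\begin{proof}
We have $(a^-\ast v,v)=\int_\R a^-(y)\,(v(\cdot-y),v)\,\dd y$. The function $y\mapsto(v(\cdot-y),v)$ is continuous, non-negative, and positive on $\frac{2\pi}{k}\Z$.
\end{proof}

Next we pass to a fixed period. Let $\T=\R/2\pi\Z$ carry its normalized Haar measure, let $\av{f}$ be the mean of $f$, and let $\|\cdot\|$ be the norm of $C(\T)$. For $a\in L^1(\R)$ put
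\[
a^{[k]}(x)=\frac{2\pi}{k}\sum_{l\in\Z}a\Big(\frac{x+2\pi l}{k}\Big),\quad 0<k<\infty,\qquad a^{[\infty]}\equiv\int_\R a(x)\,\dd x .
\]

\begin{lem}\label{lem:per}
The map $k\mapsto a^{[k]}$ is continuous from $(0,\infty]$ to $L^1(\T)$.
\end{lem}

\begin{proof}
Each map $a\mapsto a^{[k]}$ has norm at most $1$ from $L^1(\R)$ to $L^1(\T)$, so we may assume that $a$ is continuous with compact support. Continuity at finite $k$ is then clear. Moreover, $a^{[k]}(x)$ is a Riemann sum for $\int_\R a$ with mesh $2\pi/k$, which gives continuity at $k=\infty$.
\end{proof}

Set $\rho=(\kap-m)/\kap\in(0,1)$. Substituting $u(x)=\theta U(kx)$ in \eqref{eq:basic} and renaming $kc/\kap$ as $c$, we obtain
\begin{equation}\label{eq:T}
cU'+AU=U\,(1-\rho+\rho BU)\qquad\text{on }\T,
\end{equation}
where $A$ and $B$ are the convolutions on $\T$ with $a=(a^+)^{[k]}$ and $b=(a^-)^{[k]}$. We shall consider \eqref{eq:T} for arbitrary probability densities $a,b$ on $\T$. Define $a_j$, $b_j$, $\la_j$ by
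\[
A\e^{\ii jx}=a_j\e^{\ii jx},\qquad B\e^{\ii jx}=b_j\e^{\ii jx},\qquad \la_j=a_j-\rho b_j-1 .
\]
For the kernels coming from \eqref{eq:basic} we have $a_j=\widehat{a^+}(jk)$, $b_j=\widehat{a^-}(jk)$ and $\la_j=\alpha(jk)/\kap$.

\begin{lem}\label{lem:sol}
Let $U\in C(\T)$, $U\ge0$, $U\not\equiv0$, solve \eqref{eq:T} for some $c\in\R$. Then:
\begin{enumerate}[label=(\alph*),nosep]
\item $U>0$;
\item $\av{U\,BU}=\av U$, and hence $\min U\le1\le\max U$;
\item $(1-\rho)\av{U^2}\le\av{U\,AU}$, and $\max U\le C\av U$ with $C$ depending only on $a$ and $\rho$;
\item if $\Re b_j\ge0$ for all $j$, then $U\equiv1$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that the term $cU'$ vanishes at every extremum of $U$.

(a) If $U(x_0)=0$, then $AU(x_0)=0$, so $U=0$ on $x_0-\supp a$. By iteration, $U=0$ on $x_0-S$, where $S$ is the closed semigroup generated by $\supp a$. A closed subsemigroup of a compact group is a subgroup. Since $S$ has positive measure and $\T$ is connected, $S=\T$, a contradiction.

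(b) Take the mean of \eqref{eq:T}.

(c) For the first inequality, multiply \eqref{eq:T} by $U$ and take the mean. For the second, choose $N$ with $\av{(a-N)_+}\le(1-\rho)/2$. At a maximum point,
\[
(1-\rho)\max U\le AU\le\tfrac12(1-\rho)\max U+N\av U .
\]

(d) Multiply \eqref{eq:T} by $1-1/U$ and take the mean. With $w=U-1$ and its Fourier coefficients $w_j$, this gives
\[
1-\av{AU/U}=\rho\av{w\,Bw}=\rho\sum_{j\in\Z}\Re b_j\,|w_j|^2\ge0 .
\]
Let $t(x,y)=U(x-y)/U(x)$. Since $\ln t(\cdot,y)$ has mean zero, $\av{AU/U}-1$ is the mean of $a(y)(t-1-\ln t)\ge0$ over $\T^2$. It must therefore vanish, so every $y\in\supp a$ is a period of $U$. Thus $U$ is constant, and $U\equiv1$ by (b).
\end{proof}

The last lemma of this section supplies the compactness that we need, uniformly in the speed. Let $V,f\in C(\T)$ with $V\ge1-\rho$. For $c\in\R$ the equation $Vg-cg'=f$ has exactly one periodic solution,
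\begin{equation}\label{eq:R}
g(x)=R_c[V]f(x):=\int_0^\infty f(x+ct)\exp\Big(-\int_0^tV(x+cr)\,\dd r\Big)\dd t .
\end{equation}
In particular $R_0[V]f=f/V$. We also put $R_\infty[V]f=\av f/\av V$, and regard $\R\cup\{\infty\}$ as a circle.

\begin{lem}\label{lem:R}
For $c\in\R\cup\{\infty\}$ and $V,W\ge1-\rho$,
\begin{equation}\label{eq:Rlip}
\|R_c[V]\|\le(1-\rho)^{-1},\qquad \|R_c[V]-R_c[W]\|\le(1-\rho)^{-2}\|V-W\| .
\end{equation}
The map $(c,V,f)\mapsto R_c[V]f\in C(\T)$ is jointly continuous.
\end{lem}

\begin{proof}
The first bound is immediate. The second follows from the identity $R_c[V]-R_c[W]=R_c[V](W-V)R_c[W]$, which also holds for $c=\infty$. It remains to prove continuity in $c$ for fixed $V$ and $f$. On $\R$ it follows from \eqref{eq:R} by uniform continuity and dominated convergence. As $|c|\to\infty$, we have $g'=(Vg-f)/c\to0$ uniformly, while $\av{Vg}=\av f$. Hence $g\to\av f/\av V$ uniformly.
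\end{proof}

\section{Existence of periodic solutions}\label{sec:existence}

The main result of the paper is the following theorem.

\begin{thm}\label{thm:main}
Let \eqref{A1} hold and let $k>0$ satisfy \eqref{A2}.
\begin{enumerate}[label=(\roman*),nosep]
\item If \eqref{A3} holds, in particular if $0\in\supp a^-$, then there exists a $k$-pattern.
\item With no further assumption, for every $M>\theta$ there exists either a $k$-pattern with $\max u\le M$, or a $k'$-pattern with $k'>k$ and $\max u=M$.
\end{enumerate}
If $a^+$ and $a^-$ are even, then the patterns in (i) and (ii) can be chosen even and stationary.
\end{thm}

\begin{cor}\label{cor:main}
Let \eqref{A1} hold. Suppose that $\Re\alpha$ is positive somewhere and does not vanish identically on any interval. Then there are uncountably many patterns, no two of which are translates of each other. For even kernels they can be chosen even and stationary.
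\end{cor}

\begin{proof}
By Lemma~\ref{lem:E}(c), uncountably many $k$ satisfy \eqref{A2}. A given pattern and its translates are $k$-patterns for only countably many $k$, so we are done if each such $k$ carries a pattern (even and stationary, for even kernels). If one of them does not, Theorem~\ref{thm:main}(ii) gives a pattern with $\max u=M$ for every $M>\theta$.
\end{proof}

We will deduce Theorem~\ref{thm:main} from a continuation principle on $\T$. Besides the Brouwer degree, it uses one classical fact from homotopy theory.

\begin{lem}\label{lem:J}
Let $N\ge3$, and let $\Theta_t$ be the rotation of $\R^N$ by the angle $t$ in a fixed plane. Then the maps $(t,x)\mapsto\Theta_tx$ and $(t,x)\mapsto x$ from $S^1\times S^{N-1}$ to $\R^N\setminus\{0\}$ are not homotopic.
\end{lem}

This holds because $\Theta$ generates $\pi_1(SO(N))=\Z/2$ and the homomorphism $J:\pi_1(SO(N))\to\pi_{N+1}(S^N)$ is an isomorphism for $N\ge3$; see \cite{Wh} and its use in \cite{AY}. Indeed, the Hopf constructions of the two maps represent $J[\Theta]\ne0$ and $0$, and homotopic maps have homotopic Hopf constructions.

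\begin{prop}\label{prop:cont}
Let $(a^\tau,b^\tau)$, $\tau\in[0,1]$, be an $L^1$-continuous path of pairs of probability densities on $\T$ with $b^0\equiv1$. Suppose that for $\tau=1$ and some integer $q\ge2$,
\begin{equation}\label{eq:modes}
\Re\la_1>0,\qquad \Re\la_j<0\quad\text{for all } j\ge2 \text{ not divisible by } q .
\end{equation}
Then for every $M>1$ there is a non-constant positive solution $U$ of \eqref{eq:T}, for some $\tau$ and some $c\in\R$, such that
\[
\text{either}\quad \tau=1,\ \max U\le M,\qquad\text{or}\quad 0<\tau<1,\ \max U=M .
\]
If all the kernels are even, we may require that $U$ is even and $c=0$.
\end{prop}

\begin{proof}
In the general case let $X=C(\T)$ and $\Sigma=\R\cup\{\infty\}$. In the even case let $X$ be the subspace of even functions and $\Sigma=\{0\}$. Suppose that no solution as in the statement exists.

\emph{Step 1: a family of compact maps.} For $\tau,s\in[0,1]$, $c\in\Sigma$ and $w\in X$ with $w\ge-1$, define
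\[
G_{\tau,s,c}(w)=R_c[1+s\rho B_\tau w]\,(A_\tau-\rho B_\tau)w\in X .
\]
This makes sense because $1+s\rho B_\tau w\ge1-\rho$. The kernels form a compact subset of $L^1(\T)$. So, for bounded $w$, the functions $A_\tau w$ and $B_\tau w$ lie in a compact subset of $X$ by the Arzel\`a--Ascoli theorem. By Lemma~\ref{lem:R}, $G$ is continuous in $(\tau,s,c,w)$ and has relatively compact range when $w$ is bounded.

Let $s>0$ and $w=G_{\tau,s,c}(w)$. If $c\in\R$, a direct substitution shows that $U=1+sw$ solves \eqref{eq:T}. If $c=\infty$, then $w$ is a constant with $w(1+s\rho w)=(1-\rho)w$, so $w=0$ or $sw=-1$. For $s=0$ the map $K_{\tau,c}:=G_{\tau,0,c}$ is linear, and
\begin{equation}\label{eq:mult}
(I-K_{\tau,c})\e^{\ii jx}=\frac{-\la_j-\ii cj}{1-\ii cj}\,\e^{\ii jx} .
\end{equation}
The multiplier equals $\rho$ for $j=0$, and it equals $1$ for $j\ne0$, $c=\infty$. At $\tau=0$ we have $\Re\la_j=\Re a_j-1<0$ for $j\ne0$, so $I-K_{0,c}$ is injective.

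Consider the triples $(\tau,c,w)$ with $w=G_{\tau,1,c}(w)$, $-1\le w\le M-1$ and $w\not\equiv-1$. By Lemma~\ref{lem:sol}(b) the last condition is equivalent to $\max w\ge0$, so these triples form a compact set. By Lemma~\ref{lem:sol}(a) there is $\delta\in(0,1)$ such that $\min w>-1+\delta$ on this set. Put
\[
D=\{w\in X:-1+\delta\le w\le M-1\} .
\]
This is a closed bounded convex set with $0$ in its interior. We claim that
\begin{equation}\label{eq:free}
\begin{gathered}
G_{\tau,s,c}\text{ has no fixed point on }\partial D\text{ for } c\in\Sigma \text{ and } (\tau,s)\in\Gamma,\\
\Gamma:=(\{0\}\times[0,1])\cup([0,1]\times\{1\})\cup(\{1\}\times(0,1]) .
\end{gathered}
\end{equation}
The case $(\tau,s)=(0,0)$ was just treated. If $s>0$, a fixed point $w\in\partial D$ has $c\in\R$ and gives a non-constant positive solution $U=1+sw\le M$. For $\tau=0$ this contradicts Lemma~\ref{lem:sol}(d), and for $\tau=1$ it contradicts our supposition. For $0<\tau<1$ we have $s=1$, and the choice of $\delta$ forces $\max U=M$, which again contradicts our supposition.

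\emph{Step 2: a homotopy between two linear families.} Let $Qw=\frac1q\sum_{l=1}^{q}w(\cdot+2\pi l/q)$ be the projection onto the Fourier modes divisible by $q$. It maps $D$ into $D$ and commutes with $K_{\tau,c}$. By translation invariance, $G_{\tau,s,c}(Qw)$ lies in the range of $Q$. By \eqref{eq:modes} and \eqref{eq:mult}, $I-K_{1,c}$ is injective on $\ker Q$ for all $c\in\Sigma$. Compactness then yields $\gamma>0$ such that
\begin{equation}\label{eq:gap}
\|z-K_{1,c}z\|\ge\gamma\|z\|,\qquad z\in\ker Q,\ c\in\Sigma .
\end{equation}
Define
\[
\widetilde G_{\tau,s,c}(w)=G_{\tau,s,c}(Qw)+K_{1,c}(w-Qw) .
\]
If $w$ is a fixed point of this map, applying $I-Q$ and \eqref{eq:gap} gives $w=Qw$, so $w$ is a fixed point of $G_{\tau,s,c}$. Hence \eqref{eq:free} also holds for $\widetilde G$.

Now let $\tau=1$, $z=w-Qw$, $V_w=1+s\rho B_1w$ and $P=A_1-\rho B_1$. Then
\[
E:=G_{1,s,c}(w)-\widetilde G_{1,s,c}(w)=\big(R_c[V_w]-R_c[1]\big)Pz+\big(R_c[V_w]-R_c[V_{Qw}]\big)PQw .
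\]
By \eqref{eq:Rlip}, $\|E\|\le Cs\|z\|$ for $w\in D$, with $C$ independent of $s$ and $c$. Fix $s=s_0\in(0,1)$ with $2Cs_0<\gamma$. Suppose that $w=\widetilde G_{1,s_0,c}(w)+tE$ for some $w\in\partial D$ and $t\in[0,1]$. Applying $I-Q$ gives
\[
\gamma\|z\|\le\|t(I-Q)E\|\le2Cs_0\|z\| .
\]
Thus $z=0$ and $E=0$, so $w$ is a fixed point of $\widetilde G_{1,s_0,c}$, which is impossible.

We now concatenate three homotopies. Follow $G$ along $\Gamma$ from $(0,0)$ to $(1,s_0)$, pass linearly from $G_{1,s_0,c}$ to $\widetilde G_{1,s_0,c}$, and follow $\widetilde G$ along $\Gamma$ back to $(0,0)$. This gives a continuous map $H:[0,1]\times\Sigma\times\partial D\to X$ with relatively compact range, such that $H(t,c,w)\ne w$ and
\[
H(0,c,\cdot)=K_{0,c},\qquad H(1,c,\cdot)=K'_c:=K_{0,c}Q+K_{1,c}(I-Q) .
\]

\emph{Step 3: reduction to finite dimensions.} By compactness, $\inf\|w-H(t,c,w)\|>0$. The Fej\'er operators $F_n$ converge to the identity uniformly on compact subsets of $X$. So, for large $n$, the map $w-F_nH(t,c,w)$ has no zeros. Restrict it to $\partial D\cap X_n$, where $X_n\subset X$ consists of the trigonometric polynomials of degree at most $n$. Radial projection identifies $\partial D\cap X_n$ with the unit sphere $S_n$ of $X_n$. Therefore the maps
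\begin{equation}\label{eq:hom}
(c,w)\mapsto L_cw:=w-F_nK_{0,c}w\qquad\text{and}\qquad(c,w)\mapsto L'_cw:=w-F_nK'_cw
\end{equation}
are homotopic as maps from $\Sigma\times S_n$ to $X_n\setminus\{0\}$.

Both $L_c$ and $L'_c$ multiply constants by $\rho>0$. For $1\le j\le n$ they multiply the $j$-th Fourier coefficient by
\[
\ell_j(c)=\frac{\beta_j-\ii cj}{1-\ii cj},\qquad \beta_j=\frac{j}{n+1}-\Big(1-\frac{j}{n+1}\Big)\la_j,\qquad \ell_j(\infty)=1 .
\]
Here $\la_j$ is evaluated at $\tau=1$ in the case of $L'_c$ and $q\nmid j$, and at $\tau=0$ otherwise. By \eqref{eq:modes}, all the $\beta_j$ have positive real part, with one exception: for $L'_c$ and large $n$ we have $\Re\beta_1<0$.

In the even case the $\beta_j$ are real and $X_n$ has the basis $\cos jx$, $0\le j\le n$. Hence $\det L_0>0>\det L'_0$, and the maps \eqref{eq:hom} have different degrees. This is a contradiction.

In the general case $X_n=\R\oplus\mathbb C^n$. The loop $c\mapsto\ell_j(c)$ has winding number $0$ about the origin if $\Re\beta_j>0$, and winding number $1$ if $\Re\beta_j<0$. So, as loops of invertible linear maps, $L_c$ is homotopic to the constant loop $I$, and $L'_c$ is homotopic to one full rotation of a single plane. This contradicts Lemma~\ref{lem:J}.
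\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be the largest unstable integer multiple of $k$. Every $p$-pattern is a $k$-pattern. For $j\ge2$ we have $\Re\alpha(jp)\le0$, with equality for at most one $j$. Let $q$ be this $j$, or let $q=2$ if there is none. Then $a=(a^+)^{[p]}$ and $b=(a^-)^{[p]}$ satisfy \eqref{eq:modes}.

(ii) Apply Proposition~\ref{prop:cont}, with $M/\theta$ in place of $M$, to
\[
a^\tau=(a^+)^{[p/\tau]},\qquad b^\tau=(a^-)^{[p/\tau]} .
\]
This path is continuous by Lemma~\ref{lem:per}, and $b^0\equiv1$. A solution with $0<\tau<1$ gives a $k'$-pattern with $k'=p/\tau>k$.

(i) Take instead $a^\tau=a$ and $b^\tau=\tau b+1-\tau$. It suffices to show that the positive solutions are bounded uniformly in $\tau$ and $c$. Indeed, for $M$ above this bound only the first alternative of Proposition~\ref{prop:cont} can occur.

By Lemma~\ref{lem:sol}(c) it is enough to bound the $L^2(\T)$ norm. Suppose that $U_n$ are solutions with parameters $\tau_n,c_n$ and $\|U_n\|_2\to\infty$. Let $v_n=U_n/\|U_n\|_2$. Along a subsequence, $\tau_n\to\tau$ and $v_n\to v$ weakly in $L^2(\T)$, where $v\ge0$ and $\|v\|_2\le1$. By Lemma~\ref{lem:sol}(b),(c),
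\[
\av{v_n\,Av_n}\ge1-\rho,\qquad \av{v_n\,B_{\tau_n}v_n}=\av{v_n}/\|U_n\|_2\to0 .
\]
Since $A$ and $B$ are compact on $L^2(\T)$, we may pass to the limit:
\[
\av{v\,Av}\ge1-\rho,\qquad \tau\av{v\,Bv}+(1-\tau)\av v^2=0 .
\]
The first relation shows that $v\not\equiv0$. The second then gives $\tau=1$ and $\av{v\,Bv}=0$. As $1-\rho=m/\kap$ and $\|v\|_2\le 1$, the $\frac{2\pi}{k}$-periodic function $v(px)$ violates \eqref{A3}.

If $a^\pm$ are even, so are the kernels along both paths, and the last assertion follows.
\end{proof}

\section{Periodic solutions in the plane}\label{sec:plane}

For the equation on $\R^d$, Theorem~\ref{thm:main} applied to the marginals of $a^\pm$ in a given direction yields stripes. In the plane, the same method also gives squares and hexagons. We identify $\R^2$ with $\mathbb C$ and put $\zeta=\e^{2\pi\ii/n}$, where $n=4$ or $n=6$. For radial kernels, the function \eqref{eq:alpha} is real and depends only on the length of the wave vector.

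\begin{thm}\label{thm:plane}
Let $\kap>m>0$, $\kam>0$, and let $a^\pm$ be radial probability densities on $\R^2$ with $0\in\supp a^-$. Suppose that $\alpha(k)>0$ and $\alpha(k|z|)\ne0$ for all $z\in\Z[\zeta]$. Then \eqref{eq:evol} on $\R^2$ has a non-constant positive continuous stationary solution which is invariant under rotation by $2\pi/n$ and periodic with respect to the lattice dual to $k\Z[\zeta]$.
\end{thm}

Here the lattice dual to $\Lambda^*$ is $\{x: x\cdot\xi\in2\pi\Z\text{ for all }\xi\in\Lambda^*\}$. By its rotational symmetry, the solution is not a stripe.

\begin{proof}
Choose $z_0\in\Z[\zeta]$ of maximal modulus with $\alpha(k|z_0|)>0$, and put $\Lambda^*=kz_0\Z[\zeta]$. Then $\alpha$ is positive at the $n$ shortest non-zero vectors of $\Lambda^*$, which form one orbit of the rotation, and negative on the rest of $\Lambda^*$. The dual lattice $\Lambda$ contains the lattice dual to $k\Z[\zeta]$.

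Replace $\T$ by $\R^2/\Lambda$, let $a,b$ be the periodizations of $a^\pm$, and take $c=0$. Let $X$ be the space of continuous rotation-invariant functions on this torus, and let $b^\tau=\tau b+1-\tau$. For $c=0$, the proofs of Lemmas~\ref{lem:supp} and~\ref{lem:sol}, of the bound in Theorem~\ref{thm:main}(i), and of Step~1 in Proposition~\ref{prop:cont} hold on any torus. Take $M$ above the a priori bound, and suppose that $X$ contains no non-constant positive solution for $\tau=1$. Then \eqref{eq:free} holds. It also holds at $(\tau,s)=(1,0)$, because $\alpha\ne0$ on $\Lambda^*$. Hence $I-K_{0,0}$ and $I-K_{1,0}$ have the same Leray--Schauder degree on $D$.

This degree is $(-1)^N$, where $N$ is the number of eigenvalues greater than $1$, counted with multiplicity \cite[\S8]{De}. Both operators are diagonal in the orthogonal system
\[
\sum_{l=1}^n\exp\big(\ii(\zeta^l\xi)\cdot x\big),\qquad \xi\in\Lambda^*,
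\]
which contains one function for each orbit. These functions are real, since $-1$ is a power of $\zeta$. The eigenvalues of $K_{0,0}$ are all less than $1$. Those of $K_{1,0}$ are $1+\alpha(|\xi|)/\kap$, and exactly one of them exceeds $1$. The two degrees are thus $1$ and $-1$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

The perturbation used in \cite{KT} replaces $\kap$ by $(1+\eps)\kap$ and keeps $m$ and $\theta$ fixed. If the kernels are even and $\alpha(k_c)=0$ at $\eps=0$, then $\widehat{a^-}(k_c)<0$ and the perturbed growth rate at $k_c$ is $-\eps m\widehat{a^-}(k_c)$. So $k_c$ is unstable for \emph{every} $\eps>0$, and our results apply on this whole range, whatever the sign of $\omega$. The first two examples are the families considered in \cite[Section~5]{KT}.

\begin{exmp}
Let $\kap=1$, $\widehat{a^+}(k)=\e^{-k^2}$ and $\widehat{a^-}(k)=\cos(hk)\e^{-k^2}$. Then
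\[
\alpha(k)=\big(1-(1-m)\cos(hk)\big)\e^{-k^2}-1 .
\]
The kernel $a^-$ is positive and $\alpha$ is analytic. Hence, for all $h>0$ and $m\in(0,1)$, all but finitely many unstable $k$ carry an even stationary $k$-pattern. Unstable wave numbers exist, for instance, when $h>\pi/\sqrt{\ln(2-m)}$, since then $\alpha(\pi/h)>0$. In \cite{KT} the conclusion is reached near the threshold, after checking $\omega>0$ graphically for $m=1/2$.
\end{exmp}

\begin{exmp}
Let $a^+$ be uniform on $[-1,1]$, and let $a^-$ be uniform on $\{h\le|x|\le h+2\}$ with $h>0$. Now $0\notin\supp a^-$, but $\alpha$ is still analytic. By Corollary~\ref{cor:main}, stationary patterns exist for all parameters for which $\alpha$ is positive somewhere.
\end{exmp}

\begin{exmp}
Let $a^+(x)=\frac{l}{\pi(l^2+x^2)}$, and let $a^-$ be uniform on $[0,1]$. The first kernel has no first moment and the second is not even. For $k>0$,
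\[
\Re\alpha(k)=\kap(\e^{-lk}-1)-(\kap-m)\frac{\sin k}{k},
\]
which is analytic, and positive at $k=3\pi/2$ if $l$ is small. Since $0\in\supp a^-$, all but finitely many unstable $k$ carry a periodic wave with period $2\pi/k$.
\end{exmp}

\section{Relation to the Fisher-KPP equation with local diffusion}\label{sec:local}

We now consider
\begin{equation}\label{eq:local}
u''+cu'+\mu u\,(1-\phi\ast u)=0,\qquad x\in\R,
\end{equation}
where $\mu>0$ and $\phi$ is a probability density. The growth rate of $\e^{\ii kx}$ at $u\equiv1$ is $d(k)=-k^2-\mu\widehat\phi(k)$. In our notation, the result of Hamel and Ryzhik reads as follows; the value of the threshold is taken from their proof.

\begin{thm}[{\cite[Theorem~1.1]{HR}}]\label{thm:HR}
Let $\phi$ be even and bounded below by a positive constant near $0$. Suppose that, for some $k_0>0$ and $j_0\in\N$, we have $\widehat\phi(j_0k_0)<0$ and $\widehat\phi(jk_0)\ge0$ for all other $j\in\N$. If $d(j_0k_0)>0$, then \eqref{eq:local} with $c=0$ has a non-constant positive $\frac{2\pi}{k_0}$-periodic solution.
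\end{thm}

This is contained in the next theorem, applied with $k=j_0k_0$.

\begin{thm}\label{thm:local}
Suppose that $\Re d(k)>0$, that $\Re d(jk)=0$ for at most one $j\in\N$, and that $\supp\phi$ meets $\frac{2\pi}{k}\Z$. Then \eqref{eq:local} has a non-constant positive $\frac{2\pi}{k}$-periodic solution for some $c\in\R$. If $\phi$ is even, the solution can be chosen even, with $c=0$.
\end{thm}

\begin{proof}
Choose $p$ and $q$ as in the proof of Theorem~\ref{thm:main}, with $d$ in place of $\alpha$. Put $\rho=1/2$, $\nu=p^2/(2\mu)$ and $b=\phi^{[p]}$. After rescaling $c$, the function $U(x)=u(x/p)$ solves
\[
\nu U''+cU'+U=U\,(1-\rho+\rho BU) .
\]
This is \eqref{eq:T} with $A=I$ and an extra diffusion term, and now $\la_j=-\nu j^2-\rho b_j=d(jp)/(2\mu)$ at $\tau=1$. We use the path $b^\tau=\tau b+1-\tau$ and check the ingredients of Proposition~\ref{prop:cont}.

Let $g=R_c[V]f$ be the periodic solution of $Vg-cg'-\nu g''=f$, and keep the definition of $R_\infty$. The maximum principle and the resolvent identity give \eqref{eq:Rlip}. Continuity at finite $c$ follows from $R_{c'}-R_c=(c'-c)R_{c'}\partial_xR_c$. Evaluating the equation at an extremum of $g'$ gives $|c|\,\|g'\|\le\|Vg-f\|$, so continuity at $c=\infty$ follows as in Lemma~\ref{lem:R}. Moreover $\nu\av{(g')^2}\le\av{fg}$ for all $c$. Hence the map $G$, defined as before, has relatively compact range for bounded $w$.

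Lemma~\ref{lem:sol}(a) holds by uniqueness for linear second-order equations, and (b) is unchanged. Part (d) was used only for $b\equiv1$. In that case (b) gives $\av U=1$, so $\nu U''+cU'=0$ and $U\equiv1$. The multiplier \eqref{eq:mult} becomes $(-\la_j-\ii cj)/(1+\nu j^2-\ii cj)$, and in Step~3
\[
\ell_j(c)=\frac{\beta_j-\ii cj}{1+\nu j^2-\ii cj},\qquad \beta_j=\frac{j}{n+1}(1+\nu j^2)-\Big(1-\frac{j}{n+1}\Big)\la_j .
\]
The signs of $\Re\beta_j$ are the same as before. Thus the conclusion of Proposition~\ref{prop:cont} holds.

It remains to bound the solutions. Multiplying the equation by $U$ gives $\nu\av{(U')^2}\le\rho\av{U^2}$, so an $L^2$ bound suffices. If $\|U_n\|_2\to\infty$, a subsequence of $U_n/\|U_n\|_2$ converges uniformly to some $v\ge0$ with $\|v\|_2=1$. By (b), $\tau\av{v\,Bv}+(1-\tau)\av v^2=0$ for some $\tau\in[0,1]$. This contradicts Lemma~\ref{lem:supp}.
\end{proof}

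For the top-hat kernel, $\widehat\phi(k)=\sin(k)/k$. Theorem~\ref{thm:HR} never applies to it, because if $\sin(jk_0)<0$ for one $j\in\N$, then the same holds for infinitely many $j$. Theorem~\ref{thm:local} gives, for every $\mu$, a periodic steady state for all but finitely many $k$ with $d(k)>0$.

\section{On nonexistence of periodic solutions}\label{sec:nonexistence}

We first record the consequence of Lemma~\ref{lem:sol}(d) for \eqref{eq:basic}. Its proof adapts the argument used in \cite{BNPR} for local diffusion and kernels with positive Fourier transform.

\begin{prop}\label{prop:liouville}
If $\Re\widehat{a^-}(jk)\ge0$ for all $j\in\N$, then there is no $k$-pattern. If this inequality holds for all $j\ge2$, then every $k$-pattern has minimal period $2\pi/k$.
\end{prop}

\begin{proof}
The first claim is Lemma~\ref{lem:sol}(d). For the second, apply the first to $2k,3k,\dots$
\end{proof}

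\begin{cor}
Fix $\varkappa^\pm>0$ and a probability density $a^-$. There exist a probability density $a^+$ and $m\in(0,\kap)$ for which \eqref{eq:basic} has a pattern if and only if $\Re\widehat{a^-}$ takes a negative value.
\end{cor}

\begin{proof}
Necessity follows from Proposition~\ref{prop:liouville}. Conversely, let $\Re\widehat{a^-}(k)<0$ with $k>0$. If $a^+$ is sufficiently concentrated near $0$, then $k$ is unstable for all $m$ near $\kap/2$. By the proof of Lemma~\ref{lem:E}, each $jk$ is neutral for at most one $m$. So we can choose $m$ such that \eqref{A2} holds, and Theorem~\ref{thm:main}(ii) applies.
\end{proof}

Finally, we show that \eqref{A3} cannot be omitted from Theorem~\ref{thm:main}(i). We place the competition at a distance of half a period. This device appears in \cite[Section~1]{HR}, where a pair of Dirac masses is used to produce unbounded solutions of the Cauchy problem.

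\begin{prop}\label{prop:counter}
Let $a^\pm$ be even, and let $k>0$ satisfy
\[
\widehat{a^+}(jk)=0\quad\text{for all } j\ge2,\qquad \sigma:=\widehat{a^+}(k)-(1-\rho)>0 .
\]
Suppose that $\dist(kx,\pi+2\pi\Z)\le\eps$ for all $x\in\supp a^-$, where $0<6\eps<(1-\rho)\sigma$. Then $\alpha(k)>0>\alpha(jk)$ for all $j\ge2$, but there is no $k$-pattern, for any speed.
\end{prop}

\begin{proof}
In \eqref{eq:T} we have $BU(x)=\int U(x+\pi+z)\,\eta(\dd z)$ for an even probability measure $\eta$ on $[-\eps,\eps]$. Hence $\la_1\ge\sigma-\rho(1-\cos\eps)\ge\sigma-\eps^2/2>0$, while $\la_j=-1-\rho b_j<0$ for $j\ge2$.

Let $U$ be a positive solution of \eqref{eq:T}. Put $\osc U=\max U-\min U$, $U_1=\av{\e^{-\ii x}U}$, and
\[
\Psi(z)=\av{\e^{-\ii x}U(x)U(x+\pi+z)},
\]
where the mean is taken in $x$. The first Fourier coefficient of \eqref{eq:T} gives $(\sigma+\ii c)U_1=\rho\int\Psi\,\dd\eta$. The substitution $y=x+\pi+z$ shows that $\Psi(z)=-\e^{\ii z}\Psi(-z)$. Since $\eta$ is even,
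\[
2\int\Psi\,\dd\eta=\int(1-\e^{-\ii z})\Psi(z)\,\eta(\dd z),\qquad\text{and so}\qquad |U_1|\le\frac{\eps}{2\sigma}\int|\Psi|\,\dd\eta .
\]
We bound the last integral in two ways. By Lemma~\ref{lem:sol}(b), it is at most $\av{U\,BU}=\av U$. Subtracting the constant $\av U^2$ from $U(x)U(x+\pi+z)$ does not change $\Psi$, and gives $|\Psi|\le2\av U\osc U$. Therefore
\begin{equation}\label{eq:U1}
|U_1|\le\frac{\eps}{\sigma}\av U\min\{\tfrac12,\osc U\} .
\end{equation}

Next, evaluating \eqref{eq:T} at a maximum and at a minimum of $U$, we find
\[
\max AU\ge(1-\rho+\rho\min U)\max U,\qquad \min AU\le(1-\rho+\rho\max U)\min U .
\]
Subtracting gives $(1-\rho)\osc U\le\osc AU$. Since $AU=\av U+2a_1\Re(U_1\e^{\ii x})$, we have $\osc AU\le4|U_1|$. Together with \eqref{eq:U1}, this yields
\[
\osc U\le\vartheta\av U\min\{\tfrac12,\osc U\},\qquad \vartheta:=\frac{4\eps}{(1-\rho)\sigma}<\frac23 .
\]
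In particular $\osc U\le\av U/3$. As $\min U\le1$, it follows that $\av U\le3/2$. Then $\osc U\le\frac32\vartheta\osc U$, and $U$ is constant.
\end{proof}

\begin{exmp}
Let $a^+(x)=Cx^{-4}\sin^4(2x/5)$, where $C$ normalizes the mass. Then $\widehat{a^+}$ is positive on $(-\frac85,\frac85)$ and vanishes elsewhere. Choose $m<\kap\widehat{a^+}(1)$, and choose $\eps$ as in Proposition~\ref{prop:counter} for $k=1$. Let $a^-$ be uniform on $\{\pi-\frac\eps2\le|x|\le\pi+\frac\eps2\}$. These kernels satisfy the symmetry, moment and decay assumptions of \cite{KT}. The hypotheses of Proposition~\ref{prop:counter} hold for all $k$ near $1$. So there is an open interval of wave numbers which satisfy \eqref{A2} and carry no pattern. By Theorem~\ref{thm:main}(ii), the same equation has an even stationary pattern with $\max u=M$ for every $M>\theta$. Thus the second alternative in that theorem does occur.
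\end{exmp}

\end{document}
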